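\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,titlesec}
\usepackage[hidelinks]{hyperref}
\newcommand{\addperiod}[1]{#1.}
\titleformat{\subsection}[runin]{\normalfont\large\bfseries}{\thesubsection.}{0.3em}{\addperiod}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calI}{\mathcal I}
\newcommand{\calK}{\mathcal K}
\newcommand{\calO}{\mathcal O}
\newcommand{\calT}{\mathcal T}
\newcommand{\calU}{\mathcal U}
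\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\vphi}{\varphi}
\newcommand{\low}{\mathrm{low}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Polynomial integrable systems from arbitrary log-canonical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand\thefootnote{}\footnotetext{\emph{Keywords:} integrable systems,
cluster algebras, linearizations, enveloping algebras.}}

\begin{abstract}
\noindent
We prove that every log-canonical system at a zero of a complex Poisson structure
determines a polynomial integrable system on the linearization: the Poisson centralizer
of its lowest degree terms is commutative and has the largest possible transcendence
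degree. Yanpeng Li, Yu Li and Jiang-Hua Lu had obtained integrable systems in this
setting under a degree condition, Property~$\calI$, which they verified for four
families from Lie theory. We show that every regular cluster structure given by a
compatible pair has Property~$\calI$ at every zero of the Poisson structure, and we prove a
similar statement for generalized cluster structures.

When the Laurent phenomenon holds, all the resulting Hamiltonian flows are polynomial
in time. When moreover the coordinate ring is both the cluster algebra and the upper
cluster algebra of a compatible pair, the integrable system of every extended cluster
lifts to a commutative subalgebra of the universal enveloping algebra.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Background and motivation}
Let $(P,\pi)$ be a connected complex Poisson manifold of dimension $n$, and suppose that
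$\pi$ vanishes at $p_0$. The cotangent space $\fl=T^*_{p_0}P$ is a Lie algebra under
$[d_{p_0}f,d_{p_0}g]=d_{p_0}\{f,g\}$. The corresponding linear Poisson structure $\pi_0$ on
$V=T_{p_0}P=\fl^*$ is the \emph{linearization} of $\pi$. We write $S=\CC[V]$, and
$\{\,,\,\}_0$ for the bracket of $\pi_0$. A Poisson commutative subalgebra of $S$ has
transcendence degree at most $n-\frac12\rk\pi_0$, and a \emph{polynomial integrable
system} consists of that many algebraically independent commuting elements of $S$.
Such systems always exist, by Sadetov's theorem \cite{Sad}. Yanpeng Li, Yu Li and Jiang-Hua Lu
\cite{LLL} discovered that cluster theory is a natural source of them.

A \emph{log-canonical system at $p_0$} is a tuple $\Phi=(\vphi_1,\dots,\vphi_n)$ of
holomorphic functions near $p_0$ with
\[
d\vphi_1\wedge\cdots\wedge d\vphi_n\neq0,\qquad
\{\vphi_i,\vphi_j\}=\lambda_{ij}\vphi_i\vphi_j
\]
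for a constant matrix $\Lambda=(\lambda_{ij})$. The first non-zero terms
$\vphi_i^\low\in S$ of the Taylor expansions at $p_0$ commute with each other. Put
$\mu_\Phi=d\log\vphi_1\wedge\cdots\wedge d\log\vphi_n$. The main general result of
\cite{LLL} is that $\Phi^\low=\{\vphi_1^\low,\dots,\vphi_n^\low\}$ contains a polynomial
integrable system if $\Phi$ has \emph{Property $\calI$}, that is, if
\[
\deg\mu_\Phi^\low=\tfrac12\rk\pi_0 .
\]
This property is established in \cite[Theorem C]{LLL} for systems of weight vectors at a
torus-fixed point, when there is an open torus orbit of symplectic leaves. That covers
Schubert cells. For a semi-simple group, its Borel subgroup and the dual group of
$\GL_\ell$, it is established in \cite[Theorem D]{LLL} by computing both sides, after a
modification of the frozen variables found separately in each case.

Property $\calI$ can fail, and $\Phi^\low$ itself can be too small
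(Example~\ref{ex:irrational}). One is led to the following question.

\medskip\noindent
\textbf{Question.} Does every log-canonical system at $p_0$ determine a polynomial
integrable system on $(V,\pi_0)$? For a compatible cluster structure, is there always a
modification of the frozen variables with Property~$\calI$?

\medskip
The first answer is yes, with no hypothesis. The second is yes under a condition that
does not involve $p_0$, holds for all compatible pairs, and cannot be omitted.

\subsection{The general theory}
Define
\[
Z_\Phi=\{f\in S:\ \{f,\vphi_i^\low\}_0=0\ \text{ for all } i\}.
\]
Choose a basis $a^1,\dots,a^s$ of $\ker\Lambda\subset\CC^n$, and put
\[
\nu_\Phi=\bigwedge_{j=1}^s\Big(\sum_{i=1}^n a^j_i\,d\log\vphi_i\Big),
\]
with $\nu_\Phi=1$ if $s=0$.

\medskip\noindent
\textbf{Theorem A} (Theorems \ref{thm:degree} and \ref{thm:centralizer}).
\emph{Let $\Phi$ be any log-canonical system at $p_0$.}

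\emph{1) The algebra $Z_\Phi$ is Poisson commutative, of transcendence degree
$n-\frac12\rk\pi_0$. Hence every algebraically independent subset of $\Phi^\low$ extends
to a polynomial integrable system, and $Z_\Phi$ is the only maximal Poisson commutative
subalgebra of $S$ containing $\Phi^\low$.}

\emph{2) One has $\deg\mu_\Phi^\low=\frac12\rk\pi_0+\deg\nu_\Phi^\low$. Consequently,
$\Phi$ has Property $\calI$ if and only if the $s$ forms
$\sum_i a_i^j\,d\log\vphi_i^\low$ are linearly independent over $\CC(V)$.}

\medskip
By 2), Property $\calI$ concerns only the Casimir functions of $\pi$. Testing it requires
neither the rank of $\pi_0$ nor the Jacobian of $\Phi$. For cluster structures we deduce
the following; the terminology is recalled in \S\ref{ss:frozen}.

\medskip\noindent
\textbf{Theorem B} (Lemma \ref{lem:enough} and Theorem \ref{thm:cluster}).
\emph{Let $(P,\pi)$ be a smooth rational quasi-affine Poisson variety with a regular
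compatible (generalized) cluster structure $\calC$. Suppose that $\ker\Lambda$ is spanned
by integer vectors supported on the frozen variables. Then $\calC$ has Property $\calI$
at every zero of $\pi$. The hypothesis holds whenever $\pi$ comes from a compatible pair.}

\medskip
Neither the integrality nor the support condition can be removed
(Examples \ref{ex:irrational} and \ref{ex:zero}). Proposition~\ref{prop:mutation}
determines which mutations change $Z_\Phi$.

Call $\Phi$ \emph{Laurent at $p_0$} if some system of local coordinates at $p_0$ consists
of Laurent polynomials in $\Phi$. Every extended cluster of a (generalized) upper cluster
structure on $P$ has this property.

\medskip\noindent
\textbf{Theorem C} (Theorem \ref{thm:flows}).
\emph{If $\Phi$ is Laurent at $p_0$, then $\{f,\cdot\}_0$ is locally nilpotent on $S$ for
every $f\in Z_\Phi$. Thus all these Hamiltonian flows are complete and polynomial in
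time. Their generic joint orbits are affine spaces of dimension $\frac12\rk\pi_0$.}

\medskip
In \cite{LLL}, completeness is proved for certain initial extended clusters on Schubert
cells, semi-simple groups and Borel subgroups.

\subsection{Quantization}
Vinberg \cite{Vin} raised the problem of lifting Poisson commutative subalgebras of
$S=\gr U(\fl)$ to commutative subalgebras of $U(\fl)$. For the systems considered here,
quantization and the behaviour under mutation are both proposed in \cite{LLL} as future
work.

\medskip\noindent
\textbf{Theorem D} (Theorem \ref{thm:quantum}).
\emph{Let $P$ be smooth and affine. Suppose that $\CC[P]$ is both the cluster algebra and
the upper cluster algebra of an ordinary cluster structure $\calC$, and that $\pi$ comes
from a compatible pair. For every zero $p_0$ of $\pi$ and every extended cluster $\Phi$,
there is a commutative subalgebra $\widehat Z_\Phi\subset U(\fl)$ such that
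$\Phi^\low\subset\gr\widehat Z_\Phi\subset Z_\Phi$ and $\gr\widehat Z_\Phi$ contains a
polynomial integrable system.}

\medskip
The difficulty is that a quantum correction to a cluster variable might lower its order
of vanishing at $p_0$. We exclude this by specializing at a root of unity over the
$p$-adic integers. We do not prove that $\gr\widehat Z_\Phi$ is all of $Z_\Phi$, and we do
not treat generalized cluster structures in Theorem D.

\subsection{Examples from Lie theory}
In \S\ref{s:examples} we apply these results to the families of \cite{LLL}.
Property~$\calI$ holds at all zeros of the Poisson structure, and all extended clusters
give polynomial flows. The systems attached to Schubert cells, and to simple groups not of
type $F_4$, are quantized. Theorems A and C also apply to the non-standard Poisson Lie
structures on $\SL_\ell$ studied in \cite{GSV:pl}.

\subsection{Related work}
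The setting, Property $\calI$ and frozen variable modifications are due to \cite{LLL}.
Lemma~\ref{lem:Ziglin} is Ziglin's lemma \cite{Zig}, and the proof of
Theorem~\ref{thm:centralizer} adapts his reduction procedure to multivalued functions.
Degree criteria for the independence of leading terms of Casimir functions occur in
Yakimova's work on contractions \cite{Yak:c}. Lu and Mi \cite{LM} used log-canonical
brackets to prove completeness of flows on generalized Bruhat cells.

In \S\ref{s:quantum}, the passage from a quantized function algebra to $U(\fl)$ follows the
idea of the quantum duality principle of Drinfeld and Gavarini \cite{Gav}. The quantum
Frobenius map for cluster algebras comes from \cite{FG,NTY}. Yakimova \cite{Yak:u} proved
that every $U(\fl)$ has some commutative subalgebra of the maximal transcendence degree;
Theorem D concerns the lifting of a prescribed system.

\section{Log-canonical systems at a zero of the Poisson structure}

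Throughout this section $\Phi$ is a log-canonical system at $p_0$, and
\[
2r=\rk\Lambda=\rk\pi,\qquad s=n-2r,\qquad 2r_0=\rk\pi_0 .
\]

\subsection{Rescaling}\label{ss:rescaling}
Fix local coordinates $z_1,\dots,z_n$ centred at $p_0$, and use the same letters for the
induced linear coordinates on $V$. Put
\[
F=\CC(V),\quad \calO=F[[t]],\quad \calK=F((t)),\quad
\Omega=\bigoplus_{i}\calO\,dz_i,\quad \Omega_0=\Omega/t\Omega=\bigoplus_iF\,dz_i .
\]
The differential $d$ treats $t$ as a constant. For a non-zero meromorphic function or form
$\alpha$ near $p_0$, let $\alpha_t$ be its pullback under $z\mapsto tz$, expanded in powers
of $t$. Its lowest degree term and the degree of that term are given by
\[
\alpha_t=t^{\deg\alpha^\low}\big(\alpha^\low+O(t)\big),
\]
in agreement with \cite[\S2.3]{LLL}. If $\pi=\sum_{i<j}\pi_{ij}\,\partial_i\wedge\partial_j$,
set
\[
\pi_t=t^{-1}\sum_{i<j}\pi_{ij}(tz)\,\partial_i\wedge\partial_j .
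\]
Since $\pi(p_0)=0$, this is an $\calO$-valued alternating form on $\Omega$. It reduces to
$\pi_0$ on $\Omega_0$, and the chain rule gives
\begin{equation}\label{eq:scale}
\pi_t(df_t,dg_t)=t\,\{f,g\}_t .
\end{equation}
Dividing by $f_tg_t$ and setting $t=0$ recovers the basic observation of \cite{LLL}:
\begin{equation}\label{eq:invol}
\{f,g\}\in\CC fg\quad\Longrightarrow\quad\{f^\low,g^\low\}_0=0 .
\end{equation}

The forms $\theta_i=(d\log\vphi_i)_t$ lie in $\Omega$, reduce to $d\log\vphi_i^\low$, and
form a basis of $\calK\otimes\Omega$. By \eqref{eq:scale},
\begin{equation}\label{eq:theta}
\pi_t(\theta_i,\theta_j)=t\lambda_{ij}.
\end{equation}
Hence the radical $N$ of $\pi_t$ in $\calK\otimes\Omega$ has the basis
$\sum_ia_i^j\theta_i$, $1\le j\le s$. Let $N_0\subset\Omega_0$ be the image of
$N\cap\Omega$. It has dimension $s$ and lies in the radical of $\pi_0$. Finally, let
$W\subset\Omega_0$ be the $F$-span of the $d\vphi_i^\low$.

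\subsection{The degree of the log-volume form}
Orthogonal complements in $\Omega_0$ are taken with respect to $\pi_0$.

\begin{thm}\label{thm:degree}
1) The subspace $W+N_0$ is maximal isotropic, and $W^\perp=W+N_0$. In particular, the
Hamiltonian vector fields of the $\vphi_i^\low$ span a space of dimension $r_0$ over $F$.

2) One has $\deg\mu_\Phi^\low=r_0+\deg\nu_\Phi^\low$.
\end{thm}

\begin{proof}
Renumber $\Phi$ so that $\Lambda'=(\lambda_{ij})_{i,j\le2r}$ is invertible. The standard
vectors $e_1,\dots,e_{2r}$, together with $a^1,\dots,a^s$, then form a basis of $\CC^n$.
The submodule $N\cap\Omega$ is a direct summand of $\Omega$, so $\Omega$ has a basis
$\epsilon_1,\dots,\epsilon_n$ whose last $s$ members are a basis of $N\cap\Omega$. Define
$2r\times2r$ matrices $J$ and $\Pi$ over $\calO$ by
\[
\theta_i\equiv\sum_{j\le 2r}J_{ij}\epsilon_j\pmod N,\qquad
\Pi_{ij}=\pi_t(\epsilon_i,\epsilon_j),\qquad i,j\le 2r .
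\]
The matrix $\Pi(0)$ has rank $2r_0$. By \eqref{eq:theta}, $J\Pi J^T=t\Lambda'$, and therefore
\begin{equation}\label{eq:inverse}
tJ^{-1}=\Pi J^T(\Lambda')^{-1}.
\end{equation}
The right side has entries in $\calO$. Thus each elementary divisor of $J$ is $1$ or $t$.
Let $k$ of them be $t$. Then $J(0)$ has rank $2r-k$ and $(tJ^{-1})(0)$ has rank $k$.

The row space $W'$ of $J(0)$ is isotropic for $\Pi(0)$ and has dimension $2r-k$. Its
orthogonal complement is the left kernel of $\Pi(0)J(0)^T$. By \eqref{eq:inverse} this
matrix has rank $k$, so the complement also has dimension $2r-k$. Hence $W'$ is its own
complement, that is, it is maximal isotropic. It follows that $2r-k=2r-r_0$, so $k=r_0$.

Modulo $N\cap\Omega$, every $\theta_i$ is a constant linear combination of
$\theta_1,\dots,\theta_{2r}$. The preimage of $W'\subset\Omega_0/N_0$ in $\Omega_0$ is
therefore $W+N_0$. So $W+N_0$ is maximal isotropic, of dimension $n-r_0$, and
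$W^\perp=(W+N_0)^\perp=W+N_0$. The span of the Hamiltonian vector fields has dimension
$n-\dim W^\perp=r_0$. This proves 1).

Write $(\nu_\Phi)_t=g\,\epsilon_{2r+1}\wedge\cdots\wedge\epsilon_n$, where $g\in\calO$ has
order $\deg\nu_\Phi^\low$ in $t$. Up to a non-zero constant,
\[
(\mu_\Phi)_t=\theta_1\wedge\cdots\wedge\theta_{2r}\wedge(\nu_\Phi)_t
=g\det(J)\,\epsilon_1\wedge\cdots\wedge\epsilon_n .
\]
Since $\det J$ has order $k=r_0$, we obtain 2).
\end{proof}

\begin{rem}\label{rem:recover}
The degree of $\nu_\Phi^\low$ is zero exactly when the reductions
$\sum_ia_i^j\,d\log\vphi_i^\low$ are independent. This is the criterion in Theorem A. When
it holds, $N_0\subset W$ and $\dim W=n-r_0$, which recovers \cite[Theorem A]{LLL}.

Suppose that a torus fixes $p_0$, that each $\vphi_i$ has a weight $\chi_i$, and that
$a\mapsto\sum a_i\chi_i$ is injective on $\ker\Lambda$. Contracting the reductions with the
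generating vector fields on $V$ shows that they are independent. This explains the
fixed point statement in \cite[Theorem C]{LLL}.
\end{rem}

\subsection{The centralizer of the lowest degree terms}
By \eqref{eq:invol}, $Z_\Phi$ contains $\Phi^\low$. Let $Q\subset F$ be its field of
fractions, and let
\[
R=\{a/b:\ a\in S,\ 0\ne b\in Z_\Phi\}\supset Q .
\]
Let $E\subset\Omega_0$ be the $\CC$-span of the forms $d\log\vphi_i^\low$ and of the forms
$df$, where $f\in Q$ is a Casimir function of $\pi_0$. Every element of $E$ is closed and
lies in $Q\,dQ$, the $Q$-span of the differentials of elements of $Q$.

\begin{lem}\label{lem:N0}
The space $N_0$ has a basis contained in $E$.
\end{lem}

\begin{proof}
Call $\eta\in N$ \emph{admissible} if $\eta=\eta_0+dh$ with $\eta_0\in E$ and
$h\in tR[[t]]$. We have
\[
(\vphi_i)_t=t^{\deg\vphi_i^\low}\vphi_i^\low\,u_i,\qquad u_i\in1+tR[[t]],
\]
so $\theta_i=d\log\vphi_i^\low+d\log u_i$ with $\log u_i\in tR[[t]]$. Thus $N$ has a basis of
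admissible forms. Among such bases choose $\eta^j=\eta_0^j+dh_j$, $1\le j\le s$, for which
the order in $t$ of $\eta^1\wedge\cdots\wedge\eta^s$ is least. This order is non-negative,
and it suffices to prove that it is zero.

Suppose that it is positive. Then for some $k\geq 0$ the forms $\eta_0^1,\dots,\eta_0^k$ are
independent over $F$ and $\eta_0^{k+1}$ lies in their span. On a small connected open subset
of $V$ we can write $\eta_0^j=dx_j$, where $x_1,\dots,x_k$ are part of a coordinate system
and $x_{k+1}=G(x_1,\dots,x_k)$ for a holomorphic function $G$. For a multi-index $\alpha$,
put $g_\alpha=(\partial^\alpha G)(x_1,\dots,x_k)$. Then
\begin{equation}\label{eq:galpha}
dg_\alpha=\sum_{j\le k}g_{\alpha+e_j}\,\eta_0^j .
\end{equation}
We claim that $g_\alpha\in Q$ for $\alpha\ne0$. Suppose that $dg_\alpha\in Q\,dQ$, as is the
case for $\alpha=0$. Expand \eqref{eq:galpha} in the differentials of a transcendence basis
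of $Q$. This gives a linear system for the $g_{\alpha+e_j}$ with coefficients in $Q$ and a
unique solution. Hence $g_{\alpha+e_j}\in Q$, and the claim follows by induction.

With $h^\alpha=h_1^{\alpha_1}\cdots h_k^{\alpha_k}$, define
\[
H=\sum_{\alpha\ne0}\frac{g_\alpha h^\alpha}{\alpha!}\in tR[[t]],\qquad
G_j=\sum_\alpha\frac{g_{\alpha+e_j}h^\alpha}{\alpha!}\in R[[t]] .
\]
By \eqref{eq:galpha}, $\eta_0^{k+1}+dH=\sum_{j\le k}G_j\eta^j$. Therefore
\[
\eta^{k+1}-\sum_{j\le k}G_j\eta^j=t\,df,\qquad
\text{where } f=t^{-1}(h_{k+1}-H)\in R[[t]] .
\]
In particular $df\in N\cap\Omega$, so the constant term $f_0$ of $f$ is a Casimir function of
$\pi_0$. Write $f_0=a/b$ with $a\in S$ and $b\in Z_\Phi$. The polynomial $a=bf_0$ commutes
with $\Phi^\low$, so $a\in Z_\Phi$ and $f_0\in Q$. Thus $df$ is admissible. Replacing
$\eta^{k+1}$ by $df$ divides $\eta^1\wedge\cdots\wedge\eta^s$ by $t$, contrary to our choice.
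\end{proof}

\begin{thm}\label{thm:centralizer}
The algebra $Z_\Phi$ is graded and Poisson commutative, of transcendence degree $n-r_0$.
It is the only maximal Poisson commutative subalgebra of $S$ containing $\Phi^\low$. The
field $Q$ is algebraic over the subfield generated by $\Phi^\low$ and the Casimir functions
of $\pi_0$ that lie in $Q$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:N0}, the definition of $Z_\Phi$, and Theorem \ref{thm:degree},
\[
W+N_0\ \subset\ FE\ \subset\ F\,dQ\ \subset\ W^\perp\ =\ W+N_0 .
\]
So these spaces coincide, and they are isotropic of dimension $n-r_0$. This gives
commutativity, the transcendence degree, and the last assertion. Any Poisson commutative
subalgebra containing $\Phi^\low$ lies in $Z_\Phi$ by definition. Finally, $Z_\Phi$ is graded
because $\pi_0$ is linear and the $\vphi_i^\low$ are homogeneous.
\end{proof}

This completes the proof of Theorem A.

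\section{Compatible cluster structures}

\subsection{Frozen Casimir functions}\label{ss:frozen}
Let $(P,\pi)$ be a smooth rational quasi-affine Poisson variety. We use the conventions of
\cite[\S2.6]{LLL}. Let $\calC$ be a (generalized) cluster structure in $\CC(P)$ that is
\emph{regular} and \emph{compatible}: each extended cluster $\Phi$ freely generates
$\CC(P)$, consists of regular functions, and is log-canonical. A mutation replaces one
variable $\vphi_k$ by $\vphi_k'$, where $\vphi_k\vphi_k'$ is a polynomial in the other
variables. The frozen variables $f_1,\dots,f_m$ belong to all extended clusters.

A \emph{regular $\pi$-compatible frozen variable modification}, or \emph{modification} for
short, is a set of $m$ algebraically independent elements of
$\CC(f_1,\dots,f_m)\cap\CC[P]$, each the product of a rational Casimir function and a
monomial in the $f_i$. Substituting it for the frozen variables of $\Phi$ gives a
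log-canonical system $\overline\Phi$. One says that \emph{$\calC$ has Property $\calI$ at
$p_0$} if, for some modification, all the $\overline\Phi$ have it. By \eqref{eq:invol} and
Theorem \ref{thm:centralizer},
\begin{equation}\label{eq:sameZ}
\overline\Phi^{\,\low}\subset Z_\Phi,\qquad Z_{\overline\Phi}=Z_\Phi
\end{equation}
for every modification.

For an ordinary cluster structure, we say that \emph{$\pi$ comes from a compatible pair}
\cite{BZ} if, after rescaling $\pi$, the matrix $\Lambda$ of some seed is integral and the
columns $b_k$ of its exchange matrix satisfy
\begin{equation}\label{eq:pair}
b_k^T\Lambda=d_k\,e_k^T,\qquad d_k>0 .
\end{equation}
The same then holds in every seed, with the same $d_k$. In this situation we always assume
that the rescaling has been made.

\begin{defn}
The cluster structure $\calC$ has \emph{enough frozen Casimirs} if there are $s=n-\rk\pi$
multiplicatively independent Laurent monomials in $f_1,\dots,f_m$ that are Casimir
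functions.
\end{defn}

A Laurent monomial $\vphi^a$ is a Casimir function if and only if $\Lambda a=0$. The
definition is therefore equivalent to the hypothesis of Theorem B, for any one extended
cluster.

\begin{lem}\label{lem:enough}
The cluster structure $\calC$ has enough frozen Casimirs if $\pi$ comes from a compatible
pair. More generally, it suffices that for one extended cluster, $\Lambda$ is rational and
$\{\vphi_k,\vphi_k'\}\notin\CC\vphi_k\vphi_k'$ for every mutable $k$.
\end{lem}

\begin{proof}
Since $\Lambda$ is rational and skew-symmetric, it is enough to show that $e_k$ is in the
image of $\Lambda$ for every mutable $k$. For a compatible pair this is \eqref{eq:pair}.

In general, let $c$ range over the exponents of the monomials in $\vphi_k\vphi_k'$. For
$j\ne k$ the function $\vphi_j$ is log-canonical with $\vphi_k\vphi_k'$, so
$(\Lambda c)_j$ is independent of $c$. By hypothesis, this fails for $j=k$. Hence
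$\Lambda(c-c')$ is a non-zero multiple of $e_k$ for some exponents $c,c'$.
\end{proof}

\subsection{Existence of modifications with Property \texorpdfstring{$\calI$}{I}}
We include a proof of Ziglin's lemma, since it provides an algorithm for the modification.

\begin{lem}[Ziglin]\label{lem:Ziglin}
Let $c_1,\dots,c_s$ be meromorphic near $p_0$, with $dc_1\wedge\cdots\wedge dc_s\ne0$. There
are $c_1',\dots,c_s'\in\CC[c_1,\dots,c_s]$ whose lowest degree terms are algebraically
independent.
\end{lem}

\begin{proof}
Put $\nu=\bigwedge_jd\log c_j$. The integer $\deg\nu^\low$ is non-negative, and it vanishes
exactly when the $c_j^\low$ are independent. Suppose that they are not. Their ideal of
relations is graded, if the $j$-th variable is given the weight $\deg c_j^\low$. Choose a
non-zero weighted homogeneous relation $g$ of least total degree, say of weight $w$, and
choose $j$ with $\partial_jg\ne0$.

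By minimality, $\partial_jg$ is not a relation, so the lowest degree of
$c_j(\partial_jg)(c)$ is $w$. The function $g(c)$ is non-zero, and its lowest degree exceeds
$w$. Replacing $c_j$ by $g(c)$ multiplies $\nu$ by $c_j(\partial_jg)(c)/g(c)$, and therefore
decreases $\deg\nu^\low$. Now repeat.
\end{proof}

\begin{thm}\label{thm:cluster}
If $\calC$ has enough frozen Casimirs, then it has Property $\calI$ at every zero $p_0$ of
$\pi$. The modification can be chosen to consist of polynomials in the frozen variables.
\end{thm}

\begin{proof}
After renumbering the frozen variables and performing Gaussian elimination on exponents, we
have Casimir functions
\[
c_j=f_j^{\,q}\prod_{i>s}f_i^{\,q_{ji}},\qquad 1\le j\le s,
\]
with integers $q>0$ and $q_{ji}$. Let $c_1',\dots,c_s'$ be given by Lemma~\ref{lem:Ziglin}.
They are Casimir functions, and only $f_{s+1},\dots,f_m$ occur in their denominators. For $K$
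large, put
\[
\overline f_j=c_j'\,(f_{s+1}\cdots f_m)^K\quad(j\le s),\qquad
\overline f_i=f_i\quad(i>s).
\]
These are polynomials in $f_1,\dots,f_m$. They are algebraically independent, because
$c_1,\dots,c_s,f_{s+1},\dots,f_m$ are and the $c_j'$ are independent polynomials in the
$c_j$. So they form a modification.

Let $\Phi$ be any extended cluster. The matrix of $\overline\Phi$ has corank $s$. Its kernel
is therefore spanned by the exponents of the $s$ Casimir functions
$c_j'=\overline f_j(\overline f_{s+1}\cdots\overline f_m)^{-K}$. Hence
$\nu_{\overline\Phi}=\bigwedge_jd\log c_j'$, whose lowest degree term has degree zero.
Theorem \ref{thm:degree} gives $\deg\mu_{\overline\Phi}^\low=r_0$.
\end{proof}

\begin{example}\label{ex:irrational}
Let $P=\CC\times(\CC^\times)^2$ and $p_0=(0,1,1)$. Regard the coordinates $\Phi=(w,x,y)$ as
frozen, and set
\[
\{x,w\}=xw,\qquad\{y,w\}=\sqrt2\,yw,\qquad\{x,y\}=0 .
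\]
Here $n-r_0=2$ and $\Phi^\low=\{w,1\}$. Every rational Casimir function is constant. So a
modification consists of monomials up to scalars, and its lowest degree terms are powers of
$w$ up to scalars. Property $\calI$ fails for all modifications, although all variables are
frozen. Theorem A still applies: $Z_\Phi=\CC[w,\sqrt2\,\xi-\eta]$, where $\xi=d_{p_0}x$ and
$\eta=d_{p_0}y$.
\end{example}

\begin{example}\label{ex:zero}
Let $P=\CC^2$ with $\pi=0$, cluster variables $x,x'$, and frozen variable $xx'-1$. At
$p_0=(1,1)$ one has $x^\low=1$ and $n-r_0=2$, so no modification has Property $\calI$. Here
$\ker\Lambda$ is rational, but it is not supported on the frozen variable.
\end{example}

\subsection{Mutations}
Assume that $\pi$ comes from a compatible pair. Let $\Phi'$ be obtained from $\Phi$ by the
mutation $\vphi_k\vphi_k'=M_++M_-$, where $M_\pm=\vphi^{[\pm b_k]_+}$ and $[\,\cdot\,]_+$
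denotes the positive part. Put $e=\deg\vphi_k^\low+\deg(\vphi_k')^\low$.

\begin{prop}\label{prop:mutation}
1) If $M_+^\low+M_-^\low\ne0$, then $e=\min(\deg M_+^\low,\deg M_-^\low)$ and
$Z_{\Phi'}=Z_\Phi$.

2) If $M_+^\low+M_-^\low=0$, then $e=1+\deg M_+^\low$ and
$\{\vphi_k^\low,(\vphi_k')^\low\}_0=-d_kM_+^\low$. In particular, $Z_{\Phi'}\ne Z_\Phi$.
\end{prop}

\begin{proof}
Write $\{\vphi_k,M_\pm\}=\alpha_\pm\vphi_kM_\pm$. By \eqref{eq:pair},
$\alpha_+-\alpha_-=-d_k$. Since $\{\vphi_k,\vphi_k'\}=\alpha_+M_++\alpha_-M_-$, we get
\[
\{\vphi_k,\vphi_k'\}-\alpha_-\vphi_k\vphi_k'=-d_kM_+ .
\]
The left side has no terms of degree less than $e-1$, and its term of degree $e-1$ is
$\{\vphi_k^\low,(\vphi_k')^\low\}_0$.

In case 1), the exchange relation gives the stated value of $e$. Then $\deg M_+^\low\geq e$,
so this bracket vanishes. Hence $(\Phi')^\low\subset Z_\Phi$, and $Z_{\Phi'}=Z_\Phi$ by
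Theorem \ref{thm:centralizer}. In case 2), the exchange relation gives $\deg M_+^\low<e$.
So $\deg M_+^\low=e-1$, and the formula for the bracket follows.
\end{proof}

\section{Hamiltonian flows}

We use three standard facts on a locally nilpotent derivation $X$ of a commutative
$\CC$-domain $A$ \cite[Chapter 1]{Fre}:
\begin{enumerate}
\item[(i)] if $Xa\in aA$, then $Xa=0$;
\item[(ii)] if $X\tau=1$, then $A$ is the polynomial ring $(\ker X)[\tau]$;
\item[(iii)] $A$ has transcendence degree at most one over $\ker X$.
\end{enumerate}
A \emph{semi-invariant} of $S$, or of $U(\fl)$, is a common eigenvector for the adjoint
action of $\fl$.

\begin{thm}\label{thm:flows}
Let $\Phi$ be a log-canonical system that is Laurent at $p_0$.

1) For every $f\in Z_\Phi$, the derivation $\{f,\cdot\}_0$ of $S$ is locally nilpotent.

2) After renumbering $\Phi$, there are $0\neq h\in Z_\Phi$ and
$\tau_1,\dots,\tau_{r_0}\in S[h^{-1}]$ such that
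\[
S[h^{-1}]=Z_\Phi[h^{-1}][\tau_1,\dots,\tau_{r_0}],\qquad
\{\vphi_i^\low,\tau_j\}_0=\delta_{ij}\quad(i,j\le r_0).
\]
Thus the joint orbits of the flows in $\{h\ne0\}$ are the fibres of the map to
$\operatorname{Spec}Z_\Phi[h^{-1}]$, and they are isomorphic to $\CC^{r_0}$.

3) The algebra $Z_\Phi$ contains all semi-invariants of $S$. The union of $\Phi^\low$ and the
set of semi-invariants contains a polynomial integrable system.
\end{thm}

\begin{proof}
In \S\ref{ss:rescaling}, choose the coordinates $z_k$ to be Laurent polynomials in $\Phi$.
Fix $i$, and put
\[
\psi=t^{-\deg\vphi_i^\low}(\vphi_i)_t\in S[[t]],\qquad Y=\pi_t(d\psi,d\,\cdot\,).
\]
The derivation $Y$ preserves $S[[t]]$, kills $\psi$, and reduces to
$X_i=\{\vphi_i^\low,\cdot\}_0$. For a Laurent monomial $M$ in $\Phi$, \eqref{eq:scale} gives
$Y(M_t)=t\lambda\psi M_t$ for a constant $\lambda$. Since $(z_k)_t=tz_k$ is a finite linear
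combination of such $M_t$, there are constants $\lambda_1,\dots,\lambda_L$ with
\[
(Y-t\lambda_1\psi)\cdots(Y-t\lambda_L\psi)\,z_k=0 .
\]
Setting $t=0$ gives $X_i^Lz_k=0$. Hence $X_i$ is locally nilpotent.

The $X_i$ commute. By Theorem \ref{thm:degree} we may assume that $X_1,\dots,X_{r_0}$ are a
basis of their $F$-span, so that their joint kernel in $S$ is $Z_\Phi$. For $j\le r_0$, let
$S_j$ be the joint kernel of the $X_i$ with $i\le r_0$ and $i\ne j$. By (iii), $S_j$ has
transcendence degree at least $n-r_0+1$, so $S_j\neq Z_\Phi$. Thus $X_j$ is a non-zero
locally nilpotent derivation of $S_j$, and there is $\sigma_j\in S_j$ with
$0\ne h_j=X_j\sigma_j\in Z_\Phi$. Put $h=h_1\cdots h_{r_0}$ and $\tau_j=\sigma_j/h_j$. Then
$X_i\tau_j=\delta_{ij}$, and repeated use of (ii) proves 2).

Let $f\in Z_\Phi$. The derivation $\{f,\cdot\}_0$ kills $Z_\Phi[h^{-1}]$ and commutes with the
$X_i$. So $X_i\{f,\tau_j\}_0=0$ for $i\le r_0$, which means that
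$\{f,\tau_j\}_0\in Z_\Phi[h^{-1}]$. By 2), $\{f,\cdot\}_0$ is locally nilpotent on
$S[h^{-1}]$. This proves 1).

If $a$ is a semi-invariant, then $X_ia\in aS$, so $a\in Z_\Phi$ by (i). If a rational Casimir
function is written in lowest terms as $a/b$, then $a$ divides $\{\xi,a\}_0$ for each
$\xi\in\fl$, and the quotient is constant for degree reasons. So $a$ is a semi-invariant, and
likewise $b$. Now 3) follows from the last assertion of Theorem \ref{thm:centralizer}.
\end{proof}

\begin{example}
The Laurent hypothesis cannot be dropped. On $\CC\times\CC^\times$ take $\{x,w\}=xw$,
$p_0=(w,x)=(0,1)$ and $\Phi=(x,(x-1)w)$. With $\xi=d_{p_0}x$, we have $\xi w\in\Phi^\low$ and
$\{\xi w,w\}_0=w^2$. The flow of $\xi w$ is not complete.
\end{example}

\section{Quantization}\label{s:quantum}

In this section $P$ is smooth and affine, and $\calC$ is an ordinary cluster structure whose
cluster algebra and upper cluster algebra both equal $\CC[P]$. A fixed subset of the frozen
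variables is inverted. We assume that $\pi$ comes from a compatible pair, and we fix a zero
$p_0$ of $\pi$ and an extended cluster $\Phi$.

\begin{thm}\label{thm:quantum}
There is a commutative subalgebra $\widehat Z_\Phi\subset U(\fl)$ such that
$\gr\widehat Z_\Phi$ is contained in $Z_\Phi$ and contains $\Phi^\low$ and all
semi-invariants of $S$. It contains $\overline\Phi^{\,\low}$ for every modification, and in
particular it contains a polynomial integrable system.
\end{thm}

\subsection{Quantum cluster variables}\label{ss:qcv}
We recall the following from \cite{BZ}; see \cite[\S2]{GY:q} for frozen variables that are
not inverted. Each seed has a quantum counterpart, whose variables generate a quantum torus
over $\ZZ[v^{\pm1}]$ with normalized monomials satisfying
$\hat\vphi^a\hat\vphi^b=v^{a^T\Lambda b}\hat\vphi^{a+b}$. All these tori lie in one skew
field, and mutation is given by
\begin{equation}\label{eq:qmut}
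\hat\vphi_k'=\hat\vphi^{[b_k]_+-e_k}+\hat\vphi^{[-b_k]_+-e_k}.
\end{equation}
Each quantum cluster variable $\hat x$ is a Laurent polynomial over $\ZZ[v^{\pm1}]$ in the
variables of any seed, with non-negative powers of the frozen ones. It specializes at $v=1$
to the corresponding classical variable $x$. There is an anti-automorphism, the \emph{bar
involution}, that sends $v$ to $v^{-1}$ and fixes all quantum cluster and frozen variables.

Choose generators $x_1,\dots,x_L$ of $\CC[P]$, including all members of $\Phi$, from among the
cluster variables, the frozen variables and the permitted inverses. Put
$y_i=x_i-x_i(p_0)$, numbered so that $y_1,\dots,y_n$ are local coordinates at $p_0$.

Let $f=\vphi_1\cdots\vphi_n$. The $\ZZ$-torsion of the Noetherian ring
$\ZZ[x_1,\dots,x_L]/(f)$ is killed by some integer $n_0>0$. Put $\Bbbk_0=\ZZ[1/n_0]$ and
$A=\Bbbk_0[x_1,\dots,x_L]$. Then $A/fA$ is torsion-free. Hence so is each $A/f^jA$, and so is
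$A[f^{-1}]/A=\Bbbk_0[\Phi^{\pm1}]/A$. Consequently,
\begin{equation}\label{eq:A}
A=\Bbbk_0[\Phi^{\pm1}]\cap\CC[P],\qquad
A/pA\subset\FF_p[\Phi^{\pm1}]\quad\text{for primes } p\nmid n_0 .
\end{equation}

For a seed $\Sigma$, let $\calT_\Sigma$ be the $\Bbbk_0[v^{\pm1}]$-span of its quantum Laurent
monomials in which the non-inverted frozen variables have non-negative exponents. Put
$\calU_v=\bigcap_\Sigma\calT_\Sigma$. This algebra contains all the quantum variables and is
stable under the bar involution. For a prime $p$, write $[p]=1+v+\cdots+v^{p-1}$.

\begin{lem}\label{lem:saturated}
Let $\wp$ be $v-1$, or $[p]$ with $p\nmid n_0$. Then
$\calU_v\cap\wp\calT_\Sigma=\wp\,\calU_v$ for every $\Sigma$. Moreover,
$\calU_v/(v-1)\calU_v=A$.
\end{lem}

\begin{proof}
The ring $\calT_\Sigma/\wp\calT_\Sigma$ is a domain, and the quantum variables of all seeds
are non-zero in it. Indeed, it suffices to see that the classical variables are non-zero
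modulo every prime $p$. This follows by induction along mutations: the reduction of each
extended cluster stays algebraically independent over $\FF_p$, since $\vphi_k\vphi_k'$ is a
sum of two distinct monomials in the other variables.

Let $b\in\calU_v\cap\wp\calT_{\Sigma}$, and let $\Sigma'$ be another seed. For a suitable
product $M$ of variables of $\Sigma$, the element $Mb$ is $\wp$ times a polynomial in the
variables of $\Sigma$. Thus $Mb\in\wp\calT_{\Sigma'}$, and so $b\in\wp\calT_{\Sigma'}$. This
proves the first assertion.

Clearing denominators in the same way shows that the specialization of $b\in\calU_v$ at $v=1$
is the same rational function in every seed. It therefore lies in the upper cluster algebra
$\CC[P]$, and hence in $A$ by \eqref{eq:A}. The specializations include the $x_i$, so they
exhaust $A$.
\end{proof}

For $b,b'\in\calU_v$, the element $[b,b']/(v-1)$ lies in $\calU_v$ and specializes to twice
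the Poisson bracket of the specializations of $b$ and $b'$. In particular, its specialization
vanishes at $p_0$.

\subsection{The associated graded algebra}
The next lemma will be used both over $\CC$ and over a $p$-adic ring.

\begin{lem}\label{lem:gr}
Let $\varpi$ be a central non-zero-divisor of a ring $\calB$, with $A'=\calB/\varpi\calB$
commutative and Noetherian. Let $\fm\subset A'$ be a maximal ideal with residue field $k$,
such that $A'_\fm$ is regular with parameters $y_1,\dots,y_n\in\fm$. Let $\fM$ be the preimage
of $\fm$ in $\calB$, and let $\hat y_i\in\fM$ lift $y_i$. Assume that
$[\calB,\calB]\subset\varpi\fM$.

Then $\gr\calB=\bigoplus_j\fM^j/\fM^{j+1}$ is a domain. If $\hbar$ is the class of $\varpi$ in
degree one, then $\gr\calB/(\hbar)=k[y_1,\dots,y_n]$, and the classes of the monomials
$\varpi^a\hat y_1^{\alpha_1}\cdots\hat y_n^{\alpha_n}$ form a $k$-basis of $\gr\calB$.
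\end{lem}

\begin{proof}
Let $j\ge1$. Lifting and multiplying gives a well-defined map
$\fm^{\times j}\to\fM^j/\varpi\fM^{j-1}$. It is $A'$-linear in the first argument, and it is
symmetric because $[\calB,\calB]\subset\varpi\fM$. We obtain surjections
\[
\operatorname{Sym}^j_{A'}\fm\longrightarrow\fM^j/\varpi\fM^{j-1}\longrightarrow\fm^j .
\]
Their composite is bijective, since $\fm$ is locally either the unit ideal or generated by a
regular sequence \cite{Mic}. Hence $\fM^j\cap\varpi\calB=\varpi\fM^{j-1}$.

It follows that $\gr\calB/(\hbar)=\gr_\fm A'=k[y_1,\dots,y_n]$. It also follows that
$\varpi b\in\fM^{j+1}$ implies $b\in\fM^j$, so $\hbar$ is a non-zero-divisor. The remaining
assertions follow by induction on the degree.
\end{proof}

Apply the lemma to $\calB=\calU_v\otimes_{\Bbbk_0}\CC$, with $\varpi=v-1$, the maximal ideal of
$p_0$, and $\hat y_i=\hat x_i-x_i(p_0)$. For $i\le n$, we identify the class of $\hat y_i$ with
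$d_{p_0}y_i\in\fl$. The degree one part of $\gr\calB$ is then $\fl\oplus\CC\hbar$.

For $\xi,\eta\in\fl$ we have $\xi\eta-\eta\xi=2\hbar([\xi,\eta]+c\hbar)$ in $\gr\calB$, for
some $c\in\CC$. The bar involution induces an anti-automorphism of $\gr\calB$ that fixes $\fl$
and negates $\hbar$. Applying it shows that $c=0$. Comparing bases, we see that $\gr\calB$ is
the homogenized enveloping algebra, with relations $\xi\eta-\eta\xi=2\hbar[\xi,\eta]$. Thus
\begin{equation}\label{eq:U}
\gr\calB/(\hbar)=S,\qquad \gr\calB/(2\hbar-1)=U(\fl).
\end{equation}
An element of degree $j$ in $\gr\calB$ with non-zero image $g$ in $S$ maps to an element of
$U(\fl)$ with symbol $g$.

\subsection{The order of a quantum cluster variable}
We use Cassels' embedding theorem \cite{Cas}: given a finitely generated extension of $\QQ$
and finitely many non-zero elements of it, there are infinitely many primes $p$ for which the
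field embeds in $\QQ_p$ with these elements mapping to units of $\ZZ_p$.

\begin{prop}\label{prop:order}
If $\vphi\in\Phi$ and $m=\deg\vphi^\low$, then $\hat\vphi\in\fM^m$.
\end{prop}

\begin{proof}
Suppose that $\hat\vphi\in\fM^e\setminus\fM^{e+1}$ with $e<m$. We have the following finitely
many identities.
\begin{enumerate}
\item[(a)] $\hat\vphi=\sum_{a+|\alpha|=e}c_{a,\alpha}(v-1)^a
\hat y_1^{\alpha_1}\cdots\hat y_n^{\alpha_n}+\rho$, where not all $c_{a,\alpha}\in\CC$ vanish
and $\rho$ is a sum of products of $e+1$ elements of $\fM$.
\item[(b)] $\vphi=H(y_1,\dots,y_L)$, for a polynomial $H$ with no terms of degree less than
$m$.
\item[(c)] Each $y_i$ is a linear form in $y_1,\dots,y_n$ plus a polynomial in
$y_1,\dots,y_L$ with no terms of degree less than two.
\end{enumerate}
They are defined over a finitely generated subring $\Bbbk\subset\CC$ containing $\Bbbk_0$ and
all the $x_i(p_0)$. By Cassels' theorem there is an odd prime $p>m$, dividing none of the
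$d_k$, and an embedding $\Bbbk\subset\ZZ_p$ under which the non-zero $c_{a,\alpha}$ are units.
Note that $p\nmid n_0$.

\emph{Step 1: specialization.} Let $\zeta$ be a primitive $p$-th root of unity, and put
\[
\calB_p=(\calU_v\otimes_{\Bbbk_0}\ZZ_p)/([p]),\qquad \varpi=\zeta-1 ,
\]
where $\zeta$ is identified with the image of $v$. By Lemma \ref{lem:saturated} and flatness
of $\ZZ_p$, the ring $\calB_p$ embeds in the quantum torus $\calT$ of $\Phi$ over
$\ZZ_p[\zeta]$, which is a domain. Also $\calB_p/\varpi\calB_p=A/pA$. By \eqref{eq:A}, this is
a finitely generated domain of dimension $n$ over $\FF_p$.

Evaluation at $p_0$, followed by reduction modulo $p$, defines a maximal ideal of $A/pA$. By
(c), its local ring is regular with parameters $y_1,\dots,y_n$. Let $\fM_p$ be its preimage in
$\calB_p$. The last paragraph of \S\ref{ss:qcv} gives $[\calB_p,\calB_p]\subset\varpi\fM_p$, so
Lemma \ref{lem:gr} applies. By (a), $\hat\vphi\in\fM_p^e\setminus\fM_p^{e+1}$. As $\gr\calB_p$
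is a domain,
\begin{equation}\label{eq:upper}
\hat\vphi^{\,p}\notin\fM_p^{\,pe+1}.
\end{equation}

\emph{Step 2: the Frobenius map.} The elements $\hat\vphi_i^{\,p}$ are central in $\calT$.
Define a $\ZZ_p$-algebra homomorphism $\Fr\colon\ZZ_p[\Phi^{\pm1}]\to\calT$ by
$\Fr(\vphi_i)=\hat\vphi_i^{\,p}$. Then $\Fr(x)=\hat x^p$ for every cluster variable $x$
(compare \cite{FG,NTY}).

To see this, consider \eqref{eq:qmut} in an arbitrary seed. By \eqref{eq:pair}, its two
summands commute up to $v^{\pm2d_k}$, which becomes a primitive $p$-th root of unity modulo
$[p]$. By the $q$-binomial theorem, the $p$-th power of their sum is then the sum of their
$p$-th powers. Hence the $p$-th powers of the quantum variables satisfy the classical exchange
relation modulo $[p]$ in the torus of that seed. By Lemma \ref{lem:saturated} they satisfy it
in $\calB_p$. Since $\calT$ is a domain, the claim follows by induction along mutations.

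\emph{Step 3: comparison.} Applying $\Fr$ to (b) gives
\[
\hat\vphi^{\,p}=H\big(\hat x_1^p-x_1(p_0),\dots,\hat x_L^p-x_L(p_0)\big).
\]
Now $x_i(p_0)^p\equiv x_i(p_0)$ modulo $p$, and $p$ is a unit times $\varpi^{p-1}$. Therefore
\[
\hat x_i^p-x_i(p_0)=(\hat y_i+x_i(p_0))^p-x_i(p_0)\in\hat y_i^p+p\calB_p
\subset\fM_p^{\,p-1}.
\]
Thus $\hat\vphi^{\,p}\in\fM_p^{(p-1)m}$. But $e\le m-1$ and $p>m$ imply $pe<(p-1)m$. This
contradicts \eqref{eq:upper}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quantum}}
Put $m_i=\deg\vphi_i^\low$. By Proposition \ref{prop:order}, $\hat\vphi_i$ has a class in
$\fM^{m_i}/\fM^{m_i+1}$, and this class reduces to $\vphi_i^\low$ modulo $\hbar$. Its image
$u_i\in U(\fl)$ under \eqref{eq:U} therefore has symbol $\vphi_i^\low$. The $u_i$ commute,
because
\[
[\hat\vphi_i,\hat\vphi_j]=(v^{2\lambda_{ij}}-1)\hat\vphi_j\hat\vphi_i\in\fM^{m_i+m_j+1}.
\]

Next, $\ad u_i$ is locally nilpotent. Indeed, $\hat y_k$ is a finite combination of quantum
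Laurent monomials in $\Phi$. It is therefore annihilated by a finite product of operators
$b\mapsto\hat\vphi_ib-v^{2\lambda}b\hat\vphi_i$ with $\lambda\in\ZZ$. Each of these raises the
filtration by $m_i$, and induces on $\gr\calB$ the commutator with the class of $\hat\vphi_i$.
So a power of $\ad u_i$ kills $\fl$, which generates $U(\fl)$.

For $0\ne a\in U(\fl)$, let $\delta(a)$ be the largest $j$ with $(\ad u_i)^ja\ne0$. By the
Leibniz rule, $\delta(ab)=\delta(a)+\delta(b)$. If $a$ is a semi-invariant, then
$U(\fl)a=aU(\fl)$, so $[u_i,a]=ab$ for some $b$. If $b$ were non-zero, we would have
$\delta(a)-1=\delta(ab)\ge\delta(a)$. Hence $[u_i,a]=0$.

The semi-invariants of $U(\fl)$ also commute with each other \cite[4.3.5]{Dix}. So the algebra
$\widehat Z_\Phi$ that they generate together with the $u_i$ is commutative. Its associated
graded algebra is Poisson commutative and contains $\Phi^\low$, so it lies in $Z_\Phi$. It
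contains the semi-invariants of $S$, since symmetrization $S\to U(\fl)$ is an isomorphism of
$\fl$-modules. By Theorem \ref{thm:flows}, it contains a polynomial integrable system.

Finally, a member $\overline f$ of a modification is log-canonical with every cluster and
frozen variable. Thus $\{\overline f,x_k\}=\lambda_k\overline fx_k$ for constants $\lambda_k$.
Comparing terms of degree $\deg\overline f^{\,\low}$ gives
\[
\{\overline f^{\,\low},d_{p_0}x_k\}_0=\lambda_k\,x_k(p_0)\,\overline f^{\,\low}.
\]
So $\overline f^{\,\low}$ is a semi-invariant, and
$\overline\Phi^{\,\low}\subset\gr\widehat Z_\Phi$. \qed

\section{Examples from Lie theory}\label{s:examples}

\subsection{Standard Poisson structures}
Let $G$ be a simply connected complex semi-simple group with Borel subgroup $B$. We consider
the following regular compatible (generalized) cluster structures, all described in
\cite{LLL}:
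\begin{enumerate}
\item[1)] the standard cluster structure on a Schubert cell $BwB/B$;
\item[2)] the Berenstein--Fomin--Zelevinsky cluster structures for $G$ and for $B$;
\item[3)] the generalized cluster structure of \cite{GSV:d} on the product $B_+\times B_-$ of
the upper and lower triangular subgroups of $\GL_\ell$.
\end{enumerate}

\begin{cor}
Each of these structures has Property $\calI$ at every zero of the Poisson structure, and
Theorem \ref{thm:flows} applies there to every extended cluster. Theorem \ref{thm:quantum}
applies to all Schubert cells, and to $G$ when it is simple and not of type $F_4$.
\end{cor}

\begin{proof}
In cases 1) and 2), the Poisson structure comes from a compatible pair; see
\cite[Theorem 11.1]{GY:P} for 1), and \cite[\S8]{BZ} with \cite[\S4.3]{GSV:book} for 2).

In case 3), write $(X,Y)\in B_+\times B_-$. The frozen variables are the $x_{ii}$, the
$y_{ii}$, and, up to sign, the $\ell-1$ middle coefficients of $\det(\lambda Y+X)$. These
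coefficients, the products $x_{ii}y_{ii}$ and $\det Y$ are Casimir functions
\cite[\S7.2]{LLL}. They are $2\ell$ independent monomials in the frozen variables. The
linearization at the identity has rank $\ell^2-\ell$ \cite[\S7.1]{LLL}, so the Poisson
structure has corank at most $2\ell$. Thus there are enough frozen Casimirs in all three
cases, and Theorem \ref{thm:cluster} applies.

In each case the regular functions are Laurent polynomials in every extended cluster. This is
because the upper cluster algebra is the coordinate ring of the variety or of a dense open
subset \cite{GY:P,BFZ,GSV:d}. The cluster algebra and the upper cluster algebra both equal the
coordinate ring for Schubert cells by \cite[Theorem 11.1]{GY:P}, and for simple $G$ not of
type $F_4$ by \cite{Oya}.
\end{proof}

In particular, let $\mathfrak n$ and $\mathfrak n_-$ be the nilradicals of opposite Borel
subalgebras, and let $w$ be any element of the Weyl group. Every extended cluster of $BwB/B$
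yields a commutative subalgebra of $U(\mathfrak n_-\cap\mathrm{Ad}_{\dot w}\mathfrak n)$ that
quantizes its integrable system.

\begin{rem}
The dual group $\GL_\ell^*\subset B_+\times B_-$ is defined by $x_{ii}y_{ii}=1$, and the
cluster variables restrict to non-zero functions on it \cite[\S7.4]{LLL}. Omit the $y_{ii}$
from an extended cluster and restrict the remaining $\ell^2$ functions. All matrix entries are
Laurent polynomials in these restrictions, so they form a Laurent log-canonical system.

By \eqref{eq:invol} and Theorem \ref{thm:flows}, all the systems on $\mathfrak{gl}_\ell^*$
constructed in \cite{LLL} have polynomial flows. For $\ell\geq2$, no polynomial Poisson
automorphism carries the algebra $Z_\Phi$ of such a system to the Gelfand--Zeitlin algebra.
The latter contains a diagonal matrix unit, whose Hamiltonian derivation is not locally
nilpotent.
\end{rem}

\subsection{Belavin--Drinfeld Poisson structures}
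Consider an oriented aperiodic Belavin--Drinfeld triple for $\SL_\ell$. Gekhtman, Shapiro and
Vainshtein \cite[\S3.1]{GSV:pl} construct a regular cluster structure with upper cluster
algebra $\CC[\SL_\ell]$. It is compatible with the Poisson Lie structure of every $r$-matrix in
the class of the triple. Theorems \ref{thm:centralizer} and \ref{thm:flows}, applied at the
identity, give the following.

\begin{cor}
Let $\fl$ be the Lie algebra dual to $\mathfrak{sl}_\ell$ with respect to any such $r$-matrix,
and let $\Phi$ be any extended cluster. Then $\Phi^\low$, together with the semi-invariants of
$S(\fl)$, contains a polynomial integrable system on $\fl^*$. All its Hamiltonian flows are
polynomial in time.
\end{cor}

\end{document}
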